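\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\new}{\mathrm{new}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ps}{\mathrm{ps}}
\DeclareMathOperator{\tr}{tr}
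\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Lifting newforms mod $p$ in squarefree level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deo and Medvedovsky defined newforms modulo $p$ by linear equations, and showed that in characteristic zero these equations cut out the classical newforms. We make the same comparison in characteristic $p\ge5$, in squarefree level $N$ prime to $p$. Every cuspform mod $p$ that is new at one prime is the reduction of a classical form new at that prime, of possibly higher weight. The same holds for any set of primes, outside one finite-dimensional Eisenstein space. The exception is necessary: if no prime factor of $N$ is $\pm1$ mod $p$, the reductions of classical newforms span a subspace of codimension one when the number of prime factors is odd and at least three, and of codimension zero otherwise.
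\end{abstract}
\maketitle

\section{Overview}

Let $\ell$ be a prime dividing $N$ exactly once. Deo and Medvedovsky call a cuspform of weight $k$ on $\Gamma_0(N)$ \emph{$\ell$-new} if it is killed by $\D_\ell=\ell^2U_\ell^2-\ell^k$. Their main result \cite[Theorem A]{DM} has two halves. Over any $\Z[1/\ell]$-domain, this condition is equivalent to the vanishing of the two traces to level $N/\ell$. Over a subring of $\mathbb C$, it singles out the classical $\ell$-new forms. We study the second half in characteristic $p$, with two aims:
\begin{enumerate}
\item Prove that newforms mod $p$ are reductions of classical newforms, outside one finite-dimensional space.
\item Compute the obstruction on that space.
\end{enumerate}
Throughout, $p\ge5$ is prime, $N>1$ is squarefree and prime to $p$, and $n$ is the number of primes dividing $N$. The letter $\ell$ always denotes one of them.

\subsection{Lifting newforms}
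As in \cite{DM}, put $S_k(N,B)=S_k(N,\Z)\otimes B$ and $S(N,B)=\sum_kS_k(N,B)\subset B[[q]]$. For a set $\Sigma$ of primes dividing $N$, a form is \emph{$\Sigma$-new} if it is killed by $\D_\ell$ for all $\ell\in\Sigma$. Let
\[L_k^\Sigma\subset S_k(N,\F_p)^{\Sigma\text{-new}}\]
be the reduction of the classical space $S_k(N,\Z_p)^{\Sigma\text{-new}}$. We drop $\Sigma$ when it contains every $\ell$. In a fixed weight the inclusion can be strict.

\begin{example}
If $g=q-2q^2-\cdots$ spans $S_2(11,\Z)$, then $g(q)-2g(q^2)$ is fixed by $U_2$ and $U_{11}$ modulo $5$. So it is new of level $22$, although there is no classical newform of weight $2$ and level $22$.
\end{example}

We therefore let the weight grow. Write $S(N,\F_p)=S^\ord\oplus S^{\rm nil}$, where $U_p$ is invertible on the first summand and locally nilpotent on the second. Let $\E$ be the part of $S^\ord$ of weight $0$ mod $p-1$ on which $T_r-1-r^{-1}$ is nilpotent for all primes $r\nmid Np$. It is a Hecke-stable direct summand. It lies in $S_{p-1}(N,\F_p)$, since ordinary forms have filtration at most $p+1$.

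\begin{thmA}[see Propositions \ref{nil}, \ref{ordlift}, \ref{oneprime}]\label{A}
Let $f\in S_k(N,\F_p)$ be $\Sigma$-new. Suppose either that $\Sigma$ consists of one prime, or that the projection of $f$ to $\E$ is zero. Then $f\in L^\Sigma_{k'}$ for all sufficiently large $k'\equiv k \pmod{p-1}$.
\end{thmA}

For one prime this is the second half of \cite[Theorem A]{DM} in characteristic $p$:
\[S(N,\F_p)^{U_\ell\text{-new}}=S(N,\F_p)^{\mathrm{Tr}_\ell\text{-new}}=\sum_kL_k^{\{\ell\}}.\]
For arbitrary $\Sigma$ it covers the whole kernel of $U_p$, the space on which \cite{DM} defines new Hecke algebras. It also gives a negative answer to \cite[Question 1]{DM}: old and new forms need not span (Corollary \ref{span}).

Johnston \cite{Jo} has reworked the theory of \cite{DM} and extended its definitions to forms with character. The closest earlier lifting results are the level-raising theorems of Ribet \cite{Ri}, Diamond \cite{Di} and Diamond--Taylor \cite{DT}, and their Eisenstein counterparts such as \cite{Yo}. These lift systems of eigenvalues, of which there are finitely many in level $N$. Theorem \ref{A} lifts the forms themselves, in spaces of infinite dimension.

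\subsection{A parity obstruction}
The hypothesis on $\E$ cannot be removed.

\begin{thmA}[see \S\ref{pfsec}]\label{B}
Suppose that no $\ell\mid N$ is congruent to $\pm1$ modulo $p$. Then $L_k\cap\E$ is the same for all positive multiples $k$ of $p-1$, and
\[\dim_{\F_p}\Big(S(N,\F_p)^\new\Big/\sum_kL_k\Big)=\begin{cases}1&\text{if $n$ is odd and $n\ge3$,}\\0&\text{otherwise.}\end{cases}\]
\end{thmA}

\begin{example}
Let $G_k$ be the level-one Eisenstein series with $a_1=1$. Modulo $5$,
\[\sum_{d\mid42}\mu(d)G_4(q^d)=q+3q^2+2q^3+4q^4+\cdots\]
is a new cuspform in $\E$. Both classical newforms of weight $4$ and level $42$ have $a_2=2$, so $L_4\cap\E=0$. Hence this form is not a sum of reductions of newforms of any weights.
\end{example}

We do not treat $p=2,3$ or levels that are not squarefree. On $\E$ we determine the obstruction only in the cases stated above.

\subsection{Method}
The new space is dual to the quotient of a Hecke algebra by the $\D_\ell$. We show that this quotient is Cohen--Macaulay by comparing it with a Galois deformation ring. At an Eisenstein ideal that ring is the degree-zero part of a graded ring, as in \cite{BC,WE}. We resolve it by modules of covariants lying in the range where they are Cohen--Macaulay, a range known from invariant theory \cite{St}. The comparison follows B\"ockle's strategy \cite{Bo}. It rests on the deep results quoted in \S\ref{quoted}, among them those of Zhang's preprint \cite{Zh}. The obstruction in Theorem \ref{B} is a Pfaffian, which explains the parity.

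\medskip\noindent{\bf Wayfinding:} Section \ref{setup} fixes notation. Sections \ref{local} and \ref{global} construct local and global deformation rings, and Section \ref{depth} computes their depth. Sections \ref{nilsec}, \ref{ordsec} and \ref{excsec} treat $S^{\rm nil}$, the ordinary forms outside $\E$, and $\E$.

\section{Notation and setup}\label{setup}

Our statements are unaffected by extension of scalars. We work over the ring of integers $\OO$ of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$, and enlarge it when convenient.

\subsection{Hecke algebras}
Let $\mathcal S_r$ act by $r^k$ in weight $k$. Let $\T\subset\prod_k\operatorname{End}S_k(N,\OO)$ be the closed $\OO$-algebra generated by the $U_\ell$ and by $T_r,\mathcal S_r$ for $r\nmid Np$. Let $\mathcal V$ be the $p$-adic closure of $\OO[[q]]\cap\sum_kS_k(N,\OO[1/p])$.

We use the following facts about $p$-adic modular forms \cite{Ka,Go}. The $\mathcal S_r$ interpolate to a character of $\Z_p^\times$, making $\T$ an algebra over $\Lambda=\OO[[1+p\Z_p]]$. The space $\mathcal V$ is stable under $\T$, $U_p$ and $V_p\colon f(q)\mapsto f(q^p)$. Finally, $S(N,\F)$ is the part of $\mathcal V/\varpi$ killed by $\m_\Lambda$. The next duality is standard; compare \cite{BK}.

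\begin{lemma}\label{dual}
Let $K$ be the kernel of $U_p$ on $S(N,\F)$. The pairing $a_1(Tf)$ identifies $\T/\m_\Lambda\T$ with $\Hom(K,\F)$.
\end{lemma}

\begin{proof}
Let $\mathcal V^0=\ker U_p=(1-V_pU_p)\mathcal V$. The map $\T\to\Hom(\mathcal V^0,\OO)$ is injective, because a nonzero classical cuspform of level $N$ is not a power series in $q^p$. Its image is compact and contains the $a_m$ with $p\nmid m$, which separate the points of $\mathcal V^0/\varpi$. So it is surjective. Now reduce modulo $\m_\Lambda$.
\end{proof}

\subsection{Galois representations}
Let $G=G_{\Q,Np}$, with local Galois groups $G_v$. Let $\eps$ be the cyclotomic character and $\omega$ its reduction. Fix a maximal ideal $\m$ of $\T$. It determines an even class of weights mod $p-1$, and from now on $k$ lies in that class unless we say otherwise.

Choose $\nu\colon G\to\Lambda^\times$, unramified outside $p$, whose specializations in weight $k$ satisfy $\nu_k^2=\eps^{2-k}$. If $g$ is an eigenform of weight $k$ belonging to $\m$, then $\rho_g\otimes\nu_k$ has determinant $\eps$. Let $\bar\rho$ be its semisimplified reduction, and $\g=\operatorname{ad}^0\bar\rho$. Put $u_\ell=\nu(\mathrm{Frob}_\ell)U_\ell\in\T_\m$. Then $\D_\ell$ is a unit times $u_\ell^2-1$.

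Let $R^\ps$ and $R^\ps_p$ be the pseudodeformation rings of $\bar\rho$ and $\bar\rho|_{G_p}$ with determinant $\eps$. If $\bar\rho|_{G_p}$ is reducible, its two characters are distinct on inertia, because their product is $\omega$.

\subsection{Results that we quote}\label{quoted}
\begin{enumerate}
\item[(I)] The ring $R^\ps$ is finite over $R_p^\ps$. Each of its irreducible components has dimension $3$ and characteristic zero \cite[\S1.2, Part II]{Zh}.
\item[(II)] Suppose $\bar\rho|_{G_p}$ is reducible. The largest quotient of $R^\ps$ over which the restriction to $G_p$ is a sum of two characters is finite over $\Lambda$, acting through the restriction of either character to inertia. See \cite[Theorem 5.1.1]{Pan} for reducible $\bar\rho$ and \cite[Appendix A]{Zh} for irreducible $\bar\rho$. These results extend work of Skinner and Wiles.
\item[(III)] An odd irreducible representation $G\to\mathrm{GL}_2(\overline\Q_p)$ that is de Rham at $p$ with distinct Hodge--Tate weights comes, up to twist, from a cuspidal eigenform \cite[\S1]{Pan}.
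\item[(IV)] If $g$ is a newform of weight at least $2$ without CM by a subfield of $\Q(\zeta_p)$, then $H^1_f(\Q,\operatorname{ad}^0\rho_g)=0$ \cite{NT}. Here the local conditions away from $p$ are vacuous, by genericity.
\item[(V)] Every component of the big shallow $p$-adic Hecke algebra of level $\Gamma_1(N)$ has dimension at least $4$ (Gouv\^ea--Mazur; see \cite[Corollary 2.28]{Em}). Eigenforms of level $Np^s$ give points of this algebra \cite{Go}.
\end{enumerate}

\section{Old and new deformations at $\ell$}\label{local}

Choose a Frobenius element $\phi\in G_\ell$, and an element $\sigma$ of inertia that generates its maximal pro-$p$ quotient. Let $\Phi$ and $Y$ be $2\times2$ matrices of variables. Let $Q_\ell$ be the completion of
\[\OO[\Phi,Y,u^{\pm1}]/(\tr Y,\ \tr\Phi-u-\ell u^{-1})\]
at $(\bar\rho(\phi),\bar\rho(\sigma)-1,\bar u_\ell)$. It is a power series ring in seven variables. Put $X=\Phi-u$. Let $B$ be the quotient of $Q_\ell$ by the $2\times2$ minors of the $2\times4$ matrix $(X\,|\,Y)$, and let $\mathfrak y\subset B$ be generated by the entries of $Y$. Define
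\[A_\ell^\old=B/\mathfrak y,\qquad A_\ell^\new=B/(u^2-1),\qquad A_\ell^\all=B/(u^2-1)\mathfrak y.\]
Either of the first two may be zero. Rings of this kind, and the Gorenstein property below, appear in work of Snowden, Calegari and B\"ockle--Khare--Manning; see \cite{Ca,BKM}. We also need their graded resolutions.

When $\bar\rho$ is reducible we take it to be diagonal. The diagonal torus then grades each of our rings modulo each power of its maximal ideal. Upper right entries have degree $1$ and lower left entries have degree $-1$. We write $[\,\cdot\,]_j$ for the inverse limit of the parts of degree $j$; this operation is exact. In graded arguments we replace a ring by the direct sum of these parts. When $\bar\rho$ is irreducible, statements about degrees are to be ignored.

\begin{prop}\label{locprop}\leavevmode
\begin{enumerate}
\item The three rings are flat over $\OO$, and there is an exact sequence
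\begin{equation}\label{ses}0\to A_\ell^\old\xrightarrow{u^2-1}A_\ell^\all\to A_\ell^\new\to0.\end{equation}
\item Their minimal free resolutions over $Q_\ell$ have length at most $4$, and all generators have degree $-1$, $0$ or $1$.
\item The ring $A_\ell^\all$ is Gorenstein of codimension $4$.
\item The formulas $\phi\mapsto\Phi$, $\sigma\mapsto1+Y$ define a lift of $\bar\rho|_{G_\ell}$ to $A_\ell^\all$ with determinant $\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Over a field and for fixed $u$, the minors vanish when $X$ and $Y$ have images in a common line. Their traces are prescribed, so this locus has dimension $3$ in a space of dimension $6$. The minors thus have the generic codimension in every fibre over $\OO[u^{\pm1}]$. Hence $B$ is Cohen--Macaulay, is flat over $\OO[u^{\pm1}]$, and is resolved by the Eagon--Northcott complex \cite[\S A2.6]{Ei}. In particular $u^2-1$ is not a zero divisor on $B$, which gives \eqref{ses}. The ring $A^\old_\ell$ is cut out by $Y_{11},Y_{12},Y_{21},\det X$, which form a regular sequence modulo $\varpi$ unless they generate the unit ideal. This proves (1).

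Let $W$ be the standard module of rank two, with basis in degrees $\pm\frac12$. Up to a determinant of degree zero, the higher terms of the Eagon--Northcott complex are
\[\textstyle\bigwedge^2(W^2),\qquad\bigwedge^3(W^2)\otimes W^*,\qquad\bigwedge^4(W^2)\otimes(\Sym^2W)^*.\]
All have degrees in $[-1,1]$. Tensoring with the Koszul complex on $u^2-1$ gives (2) for $A^\new_\ell$. The Koszul complex on the four elements above gives it for $A^\old_\ell$. The horseshoe lemma then gives it for $A^\all_\ell$.

The canonical module of $B$ is $\Sym^2\operatorname{coker}(X\,|\,Y)$ \cite[\S A2.6]{Ei}. It maps onto $\mathfrak y$ by $vw\mapsto\det(v,Yw)$. At a minimal prime of $B$ we have $Y\ne0$, so both modules are free of rank one there. The canonical module has no embedded primes, so the map is an isomorphism. Thus $(u^2-1)\mathfrak y$ is a canonical ideal, and (3) follows from \cite[Proposition 3.3.18]{BH}.

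Finally, the minors give $\det\Phi=\ell$, $Y^2=0$ and
\begin{equation}\label{YPhi}Y\Phi=uY,\qquad\Phi Y=\ell u^{-1}Y.\end{equation}
So $\Phi Y\Phi^{-1}=\ell Y$ once $(u^2-1)Y=0$. This is (4).
\end{proof}

\section{Global deformation rings}\label{global}

\subsection{Presentations}
Fix a complex conjugation $\iota$ and take $\bar\rho(\iota)$ diagonal. Let $\R^\square$ classify lifts $\rho$ of $\bar\rho$ with determinant $\eps$ and $\rho(\iota)$ diagonal.

Suppose that $\m$ occurs in $S^\ord$. Then $\bar\rho|_{G_p}$ has a unique stable line on whose quotient inertia acts by $\bar\nu$. Let $\mathfrak b\subset\g$ be its stabilizer, with nilradical $\mathfrak n$. Let $\R^\square_\ord$ classify the lifts $\rho$ together with a $G_p$-stable lift of this line. The lifted line is unique, so $\R^\square_\ord$ is a quotient of $\R^\square$. We make it a $\Lambda$-algebra by requiring inertia to act on the quotient by $\nu$. Its specialization $\R^\square_k$ in weight $k$ is cut out by one more equation, of degree zero.

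If $\bar\rho$ is reducible, we order the basis so that this line is the first axis. Then $\mathfrak n\cong\omega^{k-1}$, and $\g/\mathfrak b$ corresponds to degree $-1$. Call $\m$ \emph{exceptional} if it occurs in $S^\ord$, $\bar\rho$ is reducible, and $p-1$ divides $k$. The space $\E$ is the sum of the $S^\ord_\m$ with $\m$ exceptional.

The next lemma is a graded form of the presentations of Mazur, B\"ockle and Kisin.

\begin{lemma}\label{pres}
Let $T$ be a set of primes dividing $N$. Let $R_T$ be the completed tensor product, over $\ell\in T$, of the lifting rings of $\bar\rho|_{G_\ell}$ with determinant $\eps$. Then $\R^\square=R_T[[z_i]]/(h_j)$, with $z_i,h_j$ homogeneous of degrees in $\{-1,0,1\}$ and
\[\sum_it^{\deg z_i}-\sum_jt^{\deg h_j}=(1-|T|)(t+1+t^{-1}).\]
The same holds for $\R^\square_\ord$, with $t^{-1}$ subtracted from the right side, if $\m$ is not exceptional or if $T$ omits some $\ell$. For irreducible $\bar\rho$, set $t=1$.
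\end{lemma}

\begin{proof}
Let $C$ be the mapping fibre of the restriction map on continuous cochains
\[C^{\ge1}(G,\g)\to C^{\ge1}(\langle\iota\rangle,\g)\oplus\bigoplus_{\ell\in T}C^{\ge1}(G_\ell,\g)\oplus C^\bullet(G_p,\g/\mathfrak b).\]
The last summand is present only in the ordinary case. Then $H^1(C)$ is the tangent space relative to $R_T$; take the $z_i$ dual to a basis.

To lift a point along a small extension of $R_T$-algebras, first lift $\rho$ as a function with determinant $\eps$, and lift the line arbitrarily. Consider the failure of this function to be a homomorphism, to agree with the prescribed local lifts, and to preserve the line. Together these form a $2$-cocycle of $C$, which is a coboundary exactly when the point lifts. So the dual of the space of minimal relations embeds in $H^2(C)$, compatibly with the torus. We add zero relations to reach the dimension of $H^2(C)$ in each degree.

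The group $H^3(C)$ is the cokernel of the restriction map on $H^2$. By Poitou--Tate duality it vanishes if some prime dividing $Np$ is missing from the target. Otherwise it is dual to $H^0(G,\g(1))\cap\mathfrak n(1)$. This is zero if $\bar\rho$ is irreducible, since a nonzero map $\bar\rho\to\bar\rho(1)$ is then invertible. If $\bar\rho$ is reducible it is $H^0(G,\omega^k)$, which is zero unless $\m$ is exceptional.

By Tate's formulas, the class $[H^1]-[H^0]-[H^2]$ is $[\g]+[\g^{\iota=-1}]$ for the source. For the three kinds of summand in the target it is $[\g^{\iota=-1}]$, $[\g]$ and $[\g/\mathfrak b]$. Subtracting gives the count.
\end{proof}

\subsection{Types}
Now let $T$ contain every $\ell$. For a \emph{type} $\tau\in\{\old,\new,\all\}^T$, put
\[A^\tau=\widehat{\bigotimes}_\ell A_\ell^{\tau_\ell},\qquad\R^\tau=\R^\square\,\widehat\otimes_{R_T}A^\tau.\]
If $\bar\rho$ is reducible, let $R^\tau=[\R^\tau]_0$. If $\bar\rho$ is irreducible, let $R^\tau$ be the quotient of $\R^\tau$ obtained by setting one residually nonzero upper right entry of $\rho$ equal to a constant. Define $R^\tau_\ord$ and $R^\tau_k$ in the same way. We omit $\tau$ when every $\tau_\ell$ is ``all''. We write $\Sigma$ for the type that is ``new'' on $\Sigma$ and ``all'' elsewhere, so that
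\[R^\Sigma=R/(u_\ell^2-1:\ell\in\Sigma).\]

Write $a,b,c,d$ for the entries of $\rho$. The ring $R^\tau$ is topologically generated by the $u_\ell$ and the elements $a(s)$, $d(s)$, $b(s)c(s')$ for $s,s'\in G$. Since $\rho(\iota)$ is diagonal, the latter are polynomials in traces. Hence $R^\tau$ is a finite $R^\ps$-algebra generated by the $u_\ell$. By (II), $R^\tau_k$ is finite over $\OO$.

Let $g$ be a newform of weight $k$ and level $N_g\mid N$ such that $\rho_g\otimes\nu_k$ defines a point $x_g$ of $R^\ps$. Let $\T_g$ be the Hecke algebra over $\overline\Q_p$ of the $\m$-part of the span of the $g(q^d)$, for $d\mid N/N_g$.

\begin{lemma}\label{fibre}
There is a natural surjection $R\,\widehat\otimes\,\Lambda\to\T_\m$. For each $g$ as above, it identifies the fibre of $R$ at $x_g$ with $\T_g$.
\end{lemma}

\begin{proof}
The Hecke algebra of the whole span is generated by the $u_\ell$ with $\ell\nmid N_g$, subject only to the characteristic polynomials of Frobenius. For $\ell\mid N_g$ we have $u_\ell=\pm1$. The algebra $\T_g$ is the factor on which every $u_\ell$ reduces to $\bar u_\ell$.

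After a ramified extension of scalars, $\rho_g\otimes\nu_k$ has a basis in which $\iota$ is diagonal and the reduction is $\bar\rho$. By local-global compatibility it satisfies the equations of $A^\old_\ell$ for $\ell\nmid N_g$, and those of $A^\new_\ell$ for $\ell\mid N_g$. This gives a map $R\,\widehat\otimes\,\Lambda\to\prod_g\T_g$, whose image is $\T_\m$ by Chebotarev's theorem.

Conversely, the fibre of $R$ at $x_g$ is generated by the $u_\ell$, which satisfy the same polynomials and the same congruences. If $\ell\mid N_g$, then $\tr(Y\rho(s))\ne0$ at $x_g$ for some $s$. By \eqref{YPhi}, $u_\ell=\tr(Y\Phi\rho(s))/\tr(Y\rho(s))$ is then the expected constant.
\end{proof}

\section{Depth}\label{depth}

\begin{lemma}\label{acyc}
Let $\M$ be a bounded complex with finitely generated cohomology over a complete noetherian local ring. Suppose that $H^i(\M)=0$ for $i>0$, that the local cohomology of $\M$ vanishes in degrees below $e$, and that the support of $\M$ has dimension at most $e$. Then the only cohomology of $\M$ is $H^0(\M)$, which is zero or Cohen--Macaulay of dimension $e$.
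\end{lemma}

\begin{proof}
We may assume the ring is regular, of dimension $s$. By the Auslander--Buchsbaum formula for complexes, $\M$ is represented by a free complex in degrees $[e-s,0]$. Every prime in its support has height at least $s-e$. If there were cohomology in negative degrees, localizing at a minimal prime of its support would contradict the acyclicity lemma of Peskine and Szpiro. So the complex is a resolution.
\end{proof}

\begin{prop}\label{CM}\leavevmode
\begin{enumerate}
\item Each $R^\tau$ is zero, or is flat over $\OO$ and Cohen--Macaulay of dimension $3$. The ring $R$ is Gorenstein at every prime minimal over $\varpi$.
\item Suppose $\m$ occurs in $S^\ord$ and is not exceptional, and let $k\ge4$. Let $\M$ be the image of $R_k$ in the product of the local factors of $R_k[1/p]$ at which $\rho$ is irreducible. Then $\M/(u_\ell^2-1:\ell\in\Sigma)$ is free over $\OO$ for every $\Sigma$.
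\end{enumerate}
\end{prop}

\begin{proof}
We treat both parts together, with $e=3$ in (1) and $e=1$ in (2).

\emph{Step 1: a free complex.} Apply Lemma \ref{pres} and put $P=(\widehat\bigotimes Q_\ell)[[z_i]]$. Lift the $h_j$ to homogeneous elements of $P$. Include among them the equation fixing the weight in case (2), and the normalizing equation if $\bar\rho$ is irreducible. Let $F^\tau$ be the tensor product over $P$ of the minimal resolutions of the $A_\ell^{\tau_\ell}$ and the Koszul complex on the $h_j$. Its length is at most $m=4n+\#\{h_j\}$.

It is quasi-isomorphic to the Koszul complex of the $h_j$ on $A^\tau[[z_i]]$. Thus $H_0(F^\tau)$ is the deformation ring in question, and all homology groups are modules over it. Varying the type at one prime, \eqref{ses} gives an exact triangle $F^\old\to F^\all\to F^\new$.

If $\bar\rho$ is irreducible, put $\M^\tau=F^\tau$. Lemma \ref{pres} gives $\dim P-m=e$, so the local cohomology of $\M^\tau$ vanishes below degree $e$.

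\emph{Step 2: degrees.} Suppose $\bar\rho$ is reducible. Let $b_1,\dots,b_\beta$ and $c_1,\dots,c_\gamma$ be the variables of $P$ of degrees $1$ and $-1$. Each $Q_\ell$ contributes two of each. The ring $P_0=[P]_0$ has dimension $\delta=\dim P-1$, and Lemma \ref{pres} gives $\delta-m=e$.

The same lemma shows that exactly $\beta-1-n$ of the $h_j$ have degree $1$. The number of degree $-1$ is $\gamma-1-n$ in case (1) and $\gamma-n$ in case (2). By Proposition \ref{locprop}(2), the degree $w$ of a generator of $F^\tau_i$ therefore satisfies
\begin{equation}\label{window}
w<\beta,\qquad w\ge-i,\qquad\text{and in case (1)}\quad w>-\gamma.
\end{equation}

Let $\check C$ be the \v Cech complex $\prod P[1/c_i]\to\prod P[1/c_ic_j]\to\cdots$, and put $\M^\tau=[F^\tau\otimes\check C]_0$. There is an exact triangle
\begin{equation}\label{tri}
[F^\tau\otimes H^\gamma_{(c)}(P)]_0[-\gamma]\to[F^\tau]_0\to\M^\tau.
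\end{equation}
The module $H^\gamma_{(c)}(P)$ is spanned by monomials in which every $c_i$ has negative exponent. It lives in degrees at least $\gamma$. Each graded piece is finite over $P_0$ and killed by a power of the ideal $(b_ic_j)$. A generator of degree $w$ thus contributes to the first term of \eqref{tri} only if $w\le-\gamma$. By \eqref{window}, that term is zero in case (1), and lies in cohomological degrees $\le0$ in case (2). Hence $\M^\tau$ has no cohomology in positive degrees. Moreover $H^0(\M^\tau)$ is $R^\tau$ in case (1), and a quotient of $R^\tau_k$ in case (2).

Let $\mathfrak a\subset P$ be generated by $\varpi$ and the variables of degrees $0$ and $1$. Once some $c_i$ is inverted, $\mathfrak a$ is generated by the maximal ideal of $P_0$. So the local cohomology of $\check C$ over $P_0$ is the cone of
\[R\Gamma_{\mathfrak a+(c)}(P)\to R\Gamma_{\mathfrak a}(P).\]
The source is concentrated in cohomological degree $\delta+1$. The target lives in graded degrees at most $-\beta$. For $w<\beta$, the local cohomology of $[\check C]_{-w}$ is therefore concentrated in degree $\delta$. By \eqref{window}, that of $\M^\tau$ vanishes below degree $\delta-m=e$.

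\emph{Step 3: proof of (1).} By (I), $\dim R^\tau\le3$ and $\dim R^\tau/\varpi\le2$. Lemma \ref{acyc} gives the first assertion.

For the second, take $\tau$ to be ``all'' everywhere. The last term of $F^\tau$ has rank one by Proposition \ref{locprop}(3). This settles the case of irreducible $\bar\rho$. In the reducible case, the trace of $\rho$ is a sum of two characters modulo $(b_ic_j)$. So $R/(\varpi,b_ic_j)$ is finite over $\F[[G^{\rm ab}\otimes\Z_p]]$ and has dimension at most one. A prime minimal over $\varpi$ therefore omits some $b_ic_j$. At such a prime $P_0$ is regular and each $[P]_j$ is free of rank one. There $[F^\tau]_0$ is a free resolution of $R$, of length equal to the codimension, whose last term has rank one.

\emph{Step 4: proof of (2).} Since $R_k^\tau$ is finite over $\OO$, Lemma \ref{acyc} shows that each $\M^\tau$ is a free $\OO$-module in degree zero. The triangle of Step 1 becomes an exact sequence
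\[0\to\M^\old\to\M^\all\to\M^\new\to0.\]
These are cyclic modules, and the first map sends $1$ to $u_\ell^2-1$. By induction on $\Sigma$, the module $\M^\Sigma$ is the quotient of $\M^\emptyset$ by the $u_\ell^2-1$ with $\ell\in\Sigma$.

It remains to show that $\M^\emptyset=\M$. This is clear if $\bar\rho$ is irreducible. Otherwise \eqref{tri} shows that $R_k\to\M^\emptyset$ is an isomorphism at the irreducible points of $R_k[1/p]$. We must show that $\M^\emptyset$ vanishes at a reducible point.

If it does not, the graded ring $\R_k$ has a $\overline\Q_p$-point above it at which some $c_i$ is nonzero. Now $[\R_k]_{-1}$ is generated by the entries $c(s)$, and all $b(s)c(s')$ vanish at the point. So $\rho$ is lower triangular and nonsplit there. The ordinary line splits it at $p$. Its diagonal characters are unramified at each $\ell$, so they are $\eps\nu_k^{-1}$ and $\nu_k$. We obtain a nonzero class in $H^1(G,\overline\Q_p(1-k))$ that is trivial at $p$. It is also trivial at each $\ell$, where the local group vanishes. By Poitou--Tate duality this contradicts Soul\'e's theorem that $H^2(\Z[1/p],\Q_p(k))=0$ for $k\ge2$ \cite{So}.
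\end{proof}

\section{Forms on which $U_p$ is nilpotent}\label{nilsec}

\subsection{Modular points}
We need a modular point on every component of $R$. Results of this kind are due to B\"ockle \cite{Bo}, and in the Eisenstein case to Deo \cite{De} and Zhang \cite{Zh}. Zhang's density theorem excludes local characters with ratio $\omega^{\pm1}$. We cannot exclude them, so we give a proof.

\begin{lemma}\label{modpt}
Let $\mathfrak p$ be a minimal prime of $R^\ps$ in the image of $\Spec R$. Then $V(\mathfrak p)$ contains a point that is irreducible on $G_p$ and is a twist of $\rho_g$, for a newform $g$ as in {\rm(IV)} of level dividing some $Np^s$.
\end{lemma}

\begin{proof}
Let $B'$ be the image of $R_p^\ps$ in $R^\ps/\mathfrak p$. By (I), it is a domain of dimension $3$ over which $R^\ps/\mathfrak p$ is finite. All local deformation spaces below are twisted, by global characters unramified outside $p$, to have determinant $\eps$.

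\emph{Case 1: $\bar\rho|_{G_p}$ is irreducible.} Then $R_p^\ps$ is regular of dimension $4$, and $\Spec B'$ is a hypersurface. It meets the two-dimensional Fontaine--Laffaille locus in dimension at least one. The preimage of this intersection in $V(\mathfrak p)$ is finite over $\OO$ by \cite[Theorem 10.1]{KW}, provided $\bar\rho$ remains irreducible over $\Q(\zeta_p)$.

Suppose it does not. Then its projective image is dihedral of order prime to $p$, hence unramified outside $p$. Only one quadratic field is unramified outside $p$, so this order is twice an odd number. But on $G_p$ both a ramified and the unramified quadratic character factor through the projective image, a contradiction. Thus we obtain a point in characteristic zero, and it has no CM by a subfield of $\Q(\zeta_p)$.

\emph{Case 2: $\bar\rho|_{G_p}$ has characters $\psi_1,\psi_2$.} Order them so that $\psi_1/\psi_2\ne\omega^{-1}$. By (II), the pseudorepresentation of $G_p$ over $B'$ is generically irreducible. It comes from a representation over $\operatorname{Frac}B'$ whose diagonal entries lie in $B'$ and lift the $\psi_i$. The upper right entries generate a fractional ideal $I$, and $\Hom(I,\F)$ embeds in $\operatorname{Ext}^1(\psi_2,\psi_1)$ \cite[\S\S1.4--1.5]{BC}.

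Blow up $I$. The closed fibre embeds in the space of lines in $\operatorname{Ext}^1(\psi_2,\psi_1)$. So either it is finite, or $\psi_1/\psi_2=\omega$ and it is all of $\mathbb P^1$. Choose a closed point $y$ of the fibre, taking the peu ramifi\'ee class in the second case.

Dividing by a local generator of $I$ gives a representation over the complete local ring $\widehat\OO_y$. Its reduction $\bar r$ is the nonsplit extension $y$. The ring $\widehat\OO_y$ has dimension $3$ and is generated by traces and ratios of upper right entries. So it is a quotient of the deformation ring of $\bar r$. That ring is regular of dimension $4$, because $\Hom_{G_p}(\bar r,\bar r(1))=0$. Thus $\Spec\widehat\OO_y$ contains a hypersurface.

Let $Z$ be a potentially crystalline deformation space of $\bar r$, of some weight $w\ge2$ and a tame cuspidal type $\Theta$. By the Breuil--M\'ezard conjecture for cycles \cite[Theorem 1.1]{Pas}, its special fibre is the union of the special fibres of the crystalline spaces attached to the Serre weights in $\Sym^{w-2}\otimes\Theta$. Those spaces are ordinary, since $\bar r$ is reducible. So on the special fibre of $Z$, the trace is a sum of two characters that are constant on inertia. We choose $Z$ nonempty, hence of dimension $2$, as follows.
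\begin{itemize}
\item If the closed fibre of the blow-up is finite, take $\Theta$ attached to a fundamental character of level two. Every Serre weight occurs in $\Sym^{w-2}\otimes\Theta$ for some $w$, so some $w$ works.
\item Otherwise take $w=2$, and $\Theta$ containing the one-dimensional Serre weight of $\bar r$. The other weight of $\bar r$ has dimension $p$ and cannot occur in $\Theta$. So the special fibre of $Z$ is, up to twist, the curve of finite flat deformations. The trace is not constant on this curve, because the finite flat extensions of $1$ by $\omega$ form a single line.
\end{itemize}

Now $Z\cap\Spec\widehat\OO_y$ contains a prime of dimension one. In both cases its image in $\Spec B'$ is not the closed point, so it lifts to a nonmaximal prime of $R^\ps/\mathfrak p$. By (II) and the description of the special fibre of $Z$, this prime has characteristic zero. It is irreducible on $G_p$ because the type is cuspidal. It has no CM by a subfield of $\Q(\zeta_p)$, because twisting by $\omega^{(p-1)/2}$ changes the type in the first case and $\bar r^{\rm ss}$ in the second.

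In Cases 1 and 2 alike, the point is modular by (III). Inertia at each $\ell$ is unipotent, so its tame level divides $N$.
\end{proof}

\begin{prop}\label{RT}
The surjection $R\,\widehat\otimes\,\Lambda\to\T_\m$ is an isomorphism.
\end{prop}

\begin{proof}
The source is Cohen--Macaulay, so it suffices to check at its minimal primes. Each lies over a prime $\mathfrak p$ as in Lemma \ref{modpt}. Let $x$ be the point supplied there. By (IV), the tangent space of $R^\ps$ at $x$ injects into $H^1(G_p,\operatorname{ad}^0\rho_x)/H^1_f$, which has dimension $2$. So $R^\ps$ is regular at $x$. In particular $R^\ps_{\mathfrak p}$ is a field, and $V(\mathfrak p)$ is the only component through $x$.

By (V), the corresponding four-dimensional component of $R^\ps\,\widehat\otimes\,\Lambda$ is a component of the Hecke algebra of level $\Gamma_1(N)$. Newforms of level dividing $N$ are therefore dense in it. Their character is trivial, since the determinant is unramified outside $p$.

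At these points our two finite $R^\ps\,\widehat\otimes\,\Lambda$-modules have the same fibres, by Lemma \ref{fibre}. By generic freeness they have the same fibre at the generic point. That fibre is the localization, because the local ring there is a field.
\end{proof}

\subsection{Lifting}
\begin{prop}\label{nil}
Every $\Sigma$-new form $f\in S^{\rm nil}_\m$ lies in $L_k^\Sigma$ for all large $k$.
\end{prop}

\begin{proof}
Let $I=(u_\ell^2-1:\ell\in\Sigma)\subset R$, let $J=\Ann_R(I)$, and put $\bar R=R/\varpi$. We claim that
\begin{equation}\label{ann}\Ann_{\bar R}(J\bar R)=I\bar R.\end{equation}
By Proposition \ref{CM}(1), the ring $\bar R/I\bar R=R^\Sigma/\varpi$ is zero or Cohen--Macaulay of dimension $2$. So we may localize at a prime minimal over $\varpi$. There $R$ is Gorenstein of dimension one and $R/I$ has no $\varpi$-torsion, whence $\operatorname{Ext}^1_R(R/I,R)=0$. Thus $J$ maps onto $\Ann_{\bar R}(I\bar R)$. The double annihilator property of the artinian Gorenstein ring $\bar R$ gives \eqref{ann}.

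Let $j_1,\dots,j_s$ generate $J$. By \eqref{ann} they define an injection $\bar R/I\bar R\to\bar R^s$. By Lemma \ref{dual} and Proposition \ref{RT}, $\bar R$ is dual to $K_\m$. Dualizing the injection gives
\[K_\m^{\Sigma\text{-new}}=JK_\m.\]
Now $f$ is the finite sum of the $V_p^if_i$, where $f_i=(1-V_pU_p)U_p^if$ lies in $K_\m^{\Sigma\text{-new}}$. Hence $f=\sum j_ig_i$ for some $g_i\in S(N,\F)_\m$. For all large $k$, the $g_i$ lift to forms $\tilde g_i\in S_k(N,\OO)_\m$. Then $\sum j_i\tilde g_i$ lifts $f$ and is killed by $I$.
\end{proof}

\section{Ordinary forms}\label{ordsec}

Suppose $\m$ occurs in $S^\ord$, and let $k\ge4$. Let $\T_k$ be the algebra generated by all Hecke operators on $S_k(N,\OO)^\ord_\m$. For $B=\OO$ or $\F$, the usual duality gives
\begin{equation}\label{orddual}
S_k(N,B)_\m^{\ord,\Sigma\text{-new}}=\Hom_\OO\big(\T_k/(\D_\ell:\ell\in\Sigma),B\big).
\end{equation}
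So a $\Sigma$-new form lifts in weight $k$ exactly when it kills the torsion of $\T_k/(\D_\ell:\ell\in\Sigma)$.

\begin{lemma}\label{ordRT}
Whether or not $\m$ is exceptional, $\T_k$ is the image of $R_k$ in the product of the local factors of $R_k[1/p]$ at irreducible points.
\end{lemma}

\begin{proof}
The construction in Lemma \ref{fibre} gives a map $R_k\to\T_k$. It is onto because $T_p=\alpha+p^{k-1}\alpha^{-1}$, where $\alpha$ is the Frobenius eigenvalue on the unramified quotient of $\rho\otimes\nu_k^{-1}$ at $p$.

Consider an irreducible point of $R_k[1/p]$. Over the local factor there, $\rho\otimes\nu_k^{-1}$ is ordinary of weight $k>2$, hence crystalline. By (III) the point comes from an ordinary newform $g$ of weight $k$ and level dividing $N$. By (IV) the deformation over the local factor is trivial. So the factors above $x_g$ form a quotient of the fibre of $R$ at $x_g$. That fibre is $\T_g$ by Lemma \ref{fibre}, and they also map onto $\T_g$. As $\T_k$ is torsion-free, the lemma follows.
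\end{proof}

\begin{prop}\label{ordlift}
If $\m$ is not exceptional and $k\ge4$, then every $\Sigma$-new form in $S_k(N,\F)^\ord_\m$ lies in $L_k^\Sigma$.
\end{prop}

\begin{proof}
By Lemma \ref{ordRT} and Proposition \ref{CM}(2), the quotient in \eqref{orddual} is free over $\OO$.
\end{proof}

\section{The exceptional space}\label{excsec}

In this section $k$ is a positive multiple of $p-1$.

\subsection{One prime}
\begin{prop}\label{oneprime}
Every $\ell$-new form in $\E$ lies in $L_k^{\{\ell\}}$.
\end{prop}

\begin{proof}
Put $M=N/\ell$ and $w=p-1$. We first show that the two traces map $S_w(N,\F)$ onto $S_w(M,\F)^2$. By Serre duality on the modular stacks over $\F$, this means that the degeneracy maps give an injection
\[H^1(X_0(M),\underline\omega^{2-w})^2\to H^1(X_0(N),\underline\omega^{2-w}).\]
Choose a prime $r\nmid6Np$ with $r\not\equiv\pm1 \pmod p$. Pullback from $\Gamma_0(M)$ to $\Gamma_1(Mr)$ is injective on this $H^1$. Indeed, the step to $\Gamma_0(M)\cap\Gamma_1(r)$ has degree prime to $p$. The remaining step is \'etale and Galois, and $H^0(\underline\omega^{2-w})=0$.

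So we may work with $\Gamma_1(Mr)$ and $\Gamma_1(Mr)\cap\Gamma_0(\ell)$. There the corresponding map on parabolic cohomology with coefficients in $\Sym^{w-2}\F^2$ is injective, by Ihara's lemma \cite[Lemma 3.2]{Di}. As $w<p$, our $H^1$ is a graded piece of the Fontaine--Laffaille module of that cohomology \cite{FJ}. Passing to this piece is exact, which gives the injection.

Hence the kernel of the traces on $\E=\E(N)$ has dimension $\dim\E(N)-2\dim\E(M)$. By \cite[Theorem A]{DM}, this kernel is $\E^{\ell\text{-new}}$. The same number is the rank of the classical $\ell$-new space above $\E$ in weight $k$.
\end{proof}

Propositions \ref{nil}, \ref{ordlift} and \ref{oneprime} together prove Theorem \ref{A}.

\begin{cor}\label{span}
Let $g\in S(N/\ell,\F)$ be an ordinary eigenform satisfying the level-raising condition at $\ell$. Then the $\ell$-old and $\ell$-new forms do not span the generalized eigenspace of $g$ in $S(N,\F)$ for the Hecke operators prime to $Np$.
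\end{cor}

\begin{proof}
Project to the ordinary part, which has finite dimension. The old subspace has its classical dimension, and by Theorem \ref{A} so does the new subspace. Their dimensions thus add up to the total. But they share a $U_\ell$-stabilization of $g$.
\end{proof}

For instance, this applies to the form of weight $4$ and level $5$ in \cite[Example 1]{DM}, with $\ell=3$ and $p=7$.

\subsection{All primes: proof of Theorem \ref{B}}\label{pfsec}
Let $N=\ell_1\cdots\ell_n$, with no $\ell_i\equiv\pm1 \pmod p$. By Theorem \ref{A} we may assume $n\ge2$, and we need only study $\E$.

On $\E$ the eigenvalues of $U_\ell$ lie in $\{1,\ell^{-1}\}$, and only $\ell^{-1}$ can occur on a new form. So $\E^\new$ belongs to a single $\m$, that of
\[E=\sum_{d\mid N}\mu(d)G_k(q^d).\]
This form vanishes at every cusp but $0$. There its constant term is a unit times $\frac{B_k}{2k}\prod(\ell_i^k-1)$, which is divisible by $p$.

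\begin{lemma}\label{excpres}
We have $R_\ord=\Lambda[[x_1,\dots,x_n]]/I$, where the $x_i$ cut out the reducible locus. There are elements $r_0,\dots,r_n,x_0$ of $\Lambda[[x_1,\dots,x_n]]$, with $r_i$ lifting a unit times $\D_{\ell_i}$ for $i\ge1$, such that
\[I=(r_0,x_1r_1,\dots,x_{n-1}r_{n-1})\qquad\text{and}\qquad\sum_{i=0}^nx_ir_i=0.\]
\end{lemma}

\begin{proof}
\emph{Local rings.} We may take $\bar\nu=\omega$, so that $\bar\rho=1\oplus\omega$ and $\bar u_\ell=1$. As $\ell^2\not\equiv1$, every lift of $\bar\rho|_{G_\ell}$ has diagonalizable Frobenius, with inertia in the lower unipotent subgroup for that diagonalization. So the local lifting ring is $A_\ell^\all$. Since $X_{22}$ is a unit,
\[A_\ell^\all=\OO[[X_{12},X_{21},Y_{21},u-1]]/\big(Y_{21}(u^2-1)\big).\]
Write $c_i$ and $r_i$ for $Y_{21}$ and $u^2-1$ at $\ell_i$.

\emph{Generators.} The tangent space of $\R_\ord^\square$ is the sum of three pieces.
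\begin{itemize}
\item In degree $0$ it is $H^1(G,\F)$. This is a line, accounted for by $\Lambda$.
\item In degree $1$ it is $H^1(G,\omega^{-1})$, which is a line because $H^2(G,\omega^{-1})=0$. Indeed, the local $H^2$ vanish. The $\omega^2$-part of the $p$-class group of $\Q(\zeta_p)$ also vanishes, by reflection and Herbrand's theorem, since $B_2=1/6$.
\item In degree $-1$ it consists of the Kummer classes of $\Z[1/Np]^\times$ that are trivial at $p$. These are detected by the $c_i$.
\end{itemize}
So $\R_\ord^\square$ is a quotient of $\Lambda[[b,c_1,\dots,c_n]]$, with $b$ of degree $1$. The degree-zero part of this ring is $\Lambda[[x_1,\dots,x_n]]$, where $x_i=bc_i$.

\emph{Relations.} Fix $j$ and apply Lemma \ref{pres} with $T=\{\ell_i:i\ne j\}$. Set aside the relations $c_ir_i$ for $i\ne j$, which do not affect the tangent space. Variables minus relations, over $\OO$, then come to
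\[(n-1)(t+1+2t^{-1})+(2-n)(t+1+t^{-1})-t^{-1}=t+1+(n-1)t^{-1}.\]
Variables minus minimal relations is independent of the presentation, and our generators count $t+1+nt^{-1}$. So at most one further relation is needed, of degree $-1$. Multiplying by $b$, we find that $I/(x_ir_i:i\ne j)$ is cyclic for every $j$.

For $\F$ large, a single $r_0\in I$ generates all $n$ of these quotients. For each $j$ this gives a linear relation among $r_0$ and the $x_ir_i$ in which $x_jr_j$ has coefficient $1$. In a general $\OO$-linear combination of these relations, every $x_ir_i$ has a unit coefficient. Absorb these units into the $r_i$, and let $x_0$ be the coefficient of $r_0$.
\end{proof}

Now specialize to weight $k$, and put $P_k=\OO[[x_1,\dots,x_n]]$. The ring $R_k$ is finite over $\OO$ and has $n$ relations, so it is a flat complete intersection. The split representation $\eps\nu^{-1}\oplus\nu$ gives a point $x_1=\dots=x_n=0$, corresponding to $E$. So we can write $r_0=\sum_{i\ge1}\lambda_ix_i$. For $i\ge1$, the value $r_i(0)$ is a unit times $\ell_i^k-1$. Hence $R_k[1/p]$ is reduced at this point, and all its other points are irreducible.

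By Lemma \ref{ordRT}, $\T_k=R_k/\Ann(x_1,\dots,x_n)$. In a complete intersection this annihilator is generated by the determinant expressing the relations in terms of the variables \cite[Proposition 2.1]{dSRS}. Thus
\[\T_k=R_k/(\xi),\qquad\xi=\lambda_nr_1\cdots r_{n-1}.\]
Since $n\ge2$, we have $\xi\in(r_1)$, and so
\begin{equation}\label{HU}\T_k/(\D_\ell:\ell\mid N)=P_k/(r_0,\dots,r_n).\end{equation}

We claim that $x_0(0)$ is nonzero and divisible by $p$. The linear terms of $\sum x_ir_i=0$ give $r_n(0)=-x_0(0)\lambda_n(0)$. So $x_0(0)\ne0$, and $\xi(0)$ is a unit times $\prod(\ell_i^k-1)/x_0(0)$. The map $\T_k\to\OO/\xi(0)$ yields a cuspform congruent to $E$ modulo $\xi(0)$. By the $q$-expansion principle, $\xi(0)$ divides the constant term of $E$ at the cusp $0$. Hence $x_0(0)B_k/2k$ is integral, and the claim follows from the theorem of von Staudt and Clausen.

So $x_0,\dots,x_n$ is a regular sequence in $\Lambda[[x_1,\dots,x_n]]$, and $\sum x_ir_i=0$ is a Koszul relation. In other words $r=Hx$, for an alternating matrix $H$ of size $n+1$ over that ring.

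We now use the ideals of Huneke and Ulrich \cite[\S5]{HU}, \cite{Ku1,Ku2}. Let $S=\Z[H,x]$ be the polynomial ring on a generic alternating matrix and a generic vector of size $n+1$. Let $\mathfrak h$ be generated by the entries of $Hx$. If $n$ is even, $\mathfrak h$ is generically perfect of grade $n$. If $n$ is odd, the same is true of $\mathfrak h'=\mathfrak h+(\operatorname{Pf}H)$.

The ring \eqref{HU} is finite over $\OO$, so the images of these ideals in $P_k$ have grade at least $n$. Their free resolutions therefore stay exact over $P_k$ \cite[Theorem 3.5]{BV}. The resulting quotients of $P_k$ are zero or Cohen--Macaulay of dimension one, hence free over $\OO$.

For $n$ even, \eqref{HU} is thus free, and every form in $\E^\new$ lifts in weight $k$.

For $n$ odd, we have $x_i\operatorname{Pf}H\in\mathfrak h$ for all $i$. The prime ideal $(x_0,\dots,x_n)$ contains $\mathfrak h$ but not $\operatorname{Pf}H$. This gives an exact sequence
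\[0\to S/(x_0,\dots,x_n)\xrightarrow{\operatorname{Pf}H}S/\mathfrak h\to S/\mathfrak h'\to0.\]
It remains exact over $P_k$, since $\operatorname{Tor}_1^S(S/\mathfrak h',P_k)=0$. So the torsion of \eqref{HU} is a nonzero direct summand, isomorphic to $\OO/x_0(0)$ and generated by $\operatorname{Pf}H$. By \eqref{orddual},
\[L_k\cap\E=\{f\in\E^\new:a_1(\operatorname{Pf}H\cdot f)=0\},\]
and this is a hyperplane. Both $H$ and the action of $R_\ord$ on $\E_\m$ are independent of $k$, so the hyperplane is too. This proves Theorem \ref{B}. \qed

\begin{question}
What is the codimension in Theorem \ref{B} when some $\ell\mid N$ is congruent to $\pm1$ modulo $p$? By Theorem \ref{A} it is at most $\dim\E$.
\end{question}

\end{document}
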